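\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pt}{\mathrm{pt}}
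\newcommand{\sq}{/\!\!/}
\newcommand{\dlog}{d\log}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\Conn}{\mathsf{Conn}}

\begin{document}

\title[Smooth 2-group bundles and string connections]{Smooth principal 2-group bundles and the uniqueness of string connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a smooth 2-group extending a Lie group $G$ by $\pt\sq A$. We show that a $\cG$-bundle on any smooth stack is a $G$-bundle with a trivialized 2-gerbe, as conjectured by Berwick-Evans, Cliff, Murray, Nakade and Phillips. We then classify all notions of connection on $\cG$-bundles that are defined in smooth families and locally consist of a $G$-connection and a gerbe connection. Each one is described by geometric trivializations of the same 2-gerbe. For a central extension, such a notion exists exactly when a class in $\rmH^2(G;\fg^*\otimes\fa)$ vanishes, and this can fail. For the string group there is exactly one. Equivariant string connections exist for all proper actions.
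\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group acting smoothly on an abelian Lie group $A$. A \emph{smooth categorical extension}
\begin{equation}\label{eq:ext}
1\to \pt\sq A\to \cG\to G\to 1
\end{equation}
is classified by a Segal--Mitchison class $[\alpha]\in\rmH^3_{\rm SM}(G;A)$. The leading example is the string group $\String_n$, where $G=\Spin_n$, $A=U(1)$ and $[\alpha]=\frac{p_1}{2}$ \cite{SP}. Pulling back $\alpha$ along a $G$-bundle $P\to X$ gives a 2-gerbe $\lambda_{P,\alpha}$ on $X$.

For central extensions with $G$ and $A$ discrete, Berwick-Evans, Cliff, Murray, Nakade and Phillips identify lifts of $P$ to $\cG$ with trivializations of $\lambda_{P,\alpha}$ \cite[Theorem~1.4]{BCMNP}. They conjecture the same for Lie groups \cite[Conjecture~1.6]{BCMNP}, and expect this to lead to the right definition of a string connection. We prove the conjecture, and then determine exactly when, and in how many ways, it extends to bundles with connection.

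\begin{thm}[Theorem~\ref{thm:lift}]\label{thmA}
For every extension \eqref{eq:ext}, central or not, and every smooth stack $X$, the bicategory of $\cG$-bundles on $X$ is equivalent to the bicategory of $G$-bundles $P\to X$ equipped with a trivialization of $\lambda_{P,\alpha}$.
\end{thm}

For connections we need a definition that does not presuppose the answer, so we prescribe only their local form.

\begin{defn}[Definition~\ref{defn:theory}]
A \emph{theory of connections} for $\cG$ is a stack of $\cG$-bundles with additional data, defined on smooth families of manifolds. The data include a connection on the underlying $G$-bundle. Locally, once the $G$-bundle is trivialized and the $\cG$-bundle has become an $A$-gerbe, the remaining data can be identified with a connection on that gerbe.
\end{defn}

Thus a connection is locally a $\fg$-valued 1-form and an $\fa$-valued 2-form, where $\fg$ and $\fa$ are the Lie algebras of $G$ and $A$. We assume no formula for the effect of a $G$-gauge transformation on the 2-form, and we do not assume that there is a curvature 3-form. Write $G^\circ$ for the identity component of $G$. If it acts trivially on $A$, differentiating $\alpha$ gives a class $[c_\alpha]\in\rmH^2(G;\fg^*\otimes\fa)$ in smooth group cohomology; see \S\ref{sec:obstruction}.

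\begin{thm}[Theorem~\ref{thm:class} and Corollary~\ref{cor:geom}]\label{thmB}
A theory of connections for $\cG$ exists if and only if $G^\circ$ acts trivially on $A$ and $[c_\alpha]=0$. In that case:
\begin{enumerate}
\item Isomorphism classes of theories form a torsor for $\rmH^1(G;\fg^*\otimes\fa)$, and each theory has automorphism group $(\fg^*\otimes\fa)^G$.
\item Each theory determines a connection on $\lambda_{P,\alpha}$, natural in a connection $\nabla$ on $P$. A $\cG$-bundle with connection on a smooth stack is then equivalent to a pair $(P,\nabla)$ with a geometric trivialization of this 2-gerbe.
\item Each theory has a curvature 3-form $H$ and an invariant symmetric pairing $\fg\otimes\fg\to\fa$ such that $dH=\langle F_\nabla\wedge F_\nabla\rangle$.
\end{enumerate}
\end{thm}

For the string group no choices remain.

\begin{thm}[Theorem~\ref{thm:string}]\label{thmC}
For $n\ge3$, the space of theories of connections for $\String_n$ is contractible. Let a Lie group $K$ act properly on $M$, and let $V\to M$ be an equivariant metrized vector bundle with an invariant metric connection. Then every equivariant string structure on $V$ has an equivariant string connection. Its curvature satisfies $d_KH=\frac12p_1(F_K)$ in the Cartan model.
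\end{thm}

\begin{rmk}
The obstruction $[c_\alpha]$ is nonzero for $G=\R^3$ with associator the determinant (Example~\ref{ex:nogo}). So the conjecture holds for all extensions, while its refinement to connections fails even for some central ones. Whenever a theory exists, its connections with $F_\nabla=0$ and $H=0$ are the flat bundles of \cite{BCMNP} (Proposition~\ref{prop:flat}).
\end{rmk}

\subsection{Lifting 2-gerbes}
Over manifolds, Theorem~\ref{thmA} is due to Nikolaus and Waldorf for strict Lie 2-groups \cite{NW}; central extensions presented by multiplicative gerbes are treated by T\'ellez-Dom\'inguez \cite{TD}. The abstract lifting principle belongs to the general theory of higher gerbes and bundles \cite{Breen,Lurie,NSS}. Theorem~\ref{thmA} is a short step from that theory: one has to identify the abstract obstruction with the Segal--Mitchison cocycle. The main new results are Theorems~\ref{thmB} and~\ref{thmC}.

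\subsection{Connections on 2-group bundles}
Waldorf defined string connections on manifolds through the Chern--Simons 2-gerbe \cite{Wal13}, and Fiorenza, Schreiber and Stasheff defined them through a homotopy fiber of stacks \cite{FSS}. For other 2-groups, the known constructions with non-flat underlying $G$-connection start from an extra structure on $\cG$. This is an \emph{adjustment} of a crossed module \cite{RSW}, or a \emph{connective structure} on a multiplicative gerbe \cite{TD}. Given such a structure, a lifting theorem with connections over manifolds is proved by T\'ellez-Dom\'inguez \cite{TD} and by Waldorf \cite{Wal26}. These are the results closest to ours. Ludewig and Waldorf study the existence and classification of adjustments \cite{LW}. Connections defined by parallel transport need no extra structure \cite{BMNS}, but they are fake-flat, so their underlying $G$-connection is flat.

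For a central extension, Bott's theorem \cite{Bott} identifies primitives of $c_\alpha$ with the connective structures of \cite{TD}. The construction of a theory from a primitive is therefore essentially known. What we add is the converse: every theory arises in this way, and inequivalent primitives give inequivalent theories. That some extra structure should be necessary is argued informally in the introduction to \cite{TD}. Equivariant connections in the case $G=1$, that is, on gerbes, are studied in \cite{PR}.

\subsection{The stack of connections}
Freed and Hopkins computed the differential forms on the stack $\B_\nabla G$ of $G$-bundles with connection \cite{FH}. Our classification rests on a computation of the higher cohomology of the same sheaves, in families (Theorem~\ref{thm:derived}):
\[
\rmH^k(\B_\nabla G;\Omega^{2i})\cong \rmH^k(G;S^i\fg^*),\qquad \rmH^k(\B_\nabla G;\Omega^{2i+1})=0.
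\]
Working in families is customary in the Stolz--Teichner program \cite{ST}, and it plays the role of the regularity axiom for natural operators \cite{KMS}. Our proof uses it in an essential way. We do not know whether the classification holds if naturality is imposed only for individual manifolds.

\subsection{Outline and conventions}
Section~\ref{sec:review} fixes terminology, and \S\ref{sec:bundles} proves Theorem~\ref{thmA}. In \S\ref{sec:connections} we prove Theorem~\ref{thmB} and treat flat and equivariant connections. Section~\ref{sec:string} specializes to the string group. Two cohomological computations are deferred to Appendix~\ref{sec:app}.

A \emph{stack} is a sheaf of $\infty$-groupoids, and a \emph{smooth stack} is a stack on manifolds. Limits, colimits and fibers are homotopical. Lie groups are finite-dimensional, and need not be compact or connected. We write $\B\cG=\pt\sq\cG$. The complex of smooth group cochains is $C^\bullet(G;-)$, with differential $\delta$ and cohomology $\rmH^\bullet(G;-)$.

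\section{Review of smooth 2-groups and 2-gerbes}\label{sec:review}

The material in this section is standard; see \cite{SP,NSS,Lurie}.

\subsection{Basic definitions}
A \emph{smooth 2-group} is a group object in stacks of groupoids on manifolds. An extension \eqref{eq:ext} is a smooth 2-group $\cG$ whose sheaf of isomorphism classes is identified with $G$, and whose sheaf of automorphisms of the unit is identified with $A$, so that conjugation induces the given action. It is \emph{central} if the action is trivial. The bicategory $\Bun_\cG(X)$ of principal $\cG$-bundles on a smooth stack $X$ is equivalent to $\Map(X,\B\cG)$ \cite[\S3]{NSS}.

Let $C$ be a complex of $G$-equivariant abelian sheaves, and let $P\colon X\to\B G$ be a $G$-bundle. We write $\RG(X;C)$ for the derived sections of $C$ twisted by $P$.

\begin{defn}
A \emph{cocycle of degree $m$} in $C$ is a point of the $\infty$-groupoid associated with $\tau_{\le0}(\RG(X;C)[m])$. A \emph{trivialization} of a cocycle $\lambda$ is a path from $0$ to $\lambda$. The local trivializations form a stack $\Triv(\lambda)\to X$. A \emph{gerbe}, respectively \emph{2-gerbe}, is a cocycle of degree 2, respectively 3, in $A$.
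\end{defn}

Thus a 2-gerbe is a lift of $P$ to $\B^3A\sq G$.

\subsection{2-groups from Segal--Mitchison cocycles}
Segal--Mitchison cohomology is the sheaf cohomology $\rmH^\bullet(\B G;A)$ of the nerve of $G$; in \cite{Bry,SP} it is computed with simplicial covers. To avoid refining covers, fix an injective resolution $A\to(I^\bullet,d_I)$ by $G$-equivariant abelian sheaves. Each $I^q$ is acyclic on every manifold. So $\RG(\B G;A)$ is the total complex of $I^q(G^p)$, with differential $D=\delta+(-1)^pd_I$.

The column $p=0$ has no cohomology in positive degrees. Hence every class of degree 3 has a normalized representative $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_p\in I^{3-p}(G^p)$. The cocycle condition reads
\begin{equation}\label{eq:cocycle}
d_I\alpha_1=0,\qquad \delta\alpha_1=-d_I\alpha_2,\qquad \delta\alpha_2=d_I\alpha_3,\qquad \delta\alpha_3=0 .
\end{equation}
We regard $\alpha$ as a 2-gerbe on $\B G$ and put $\lambda_{P,\alpha}=P^*\alpha$.

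\begin{defn}\label{defn:Galpha}
Let $\cG_\alpha$ be the smooth 2-group with the following sections over $U$. An object is a pair $x=(g,b)\in G(U)\times I^1(U)$ with $-d_Ib=\alpha_1(g)$. A morphism $(g,b)\to(g,b')$ is an element $t\in I^0(U)$ with $d_It=b'-b$. The product is
\[
(g,b)\otimes(g',b')=(gg',\,b+gb'-\alpha_2(g,g')),\qquad t\otimes t'=t+gt',
\]
the unit is $(1,0)$, and the associator $x\otimes(x'\otimes x'')\to(x\otimes x')\otimes x''$ is $\alpha_3(g,g',g'')$.
\end{defn}

The four equations \eqref{eq:cocycle} say, in order, that objects over $g$ exist locally, that the product is defined, that the associator is a morphism, and that the pentagon commutes. The underlying gerbe on $G$, its multiplication and its associator are represented by $\alpha_1$, $\alpha_2$ and $\alpha_3$. These are the three components of the cocycle that Schommer-Pries assigns to a central extension \cite[Theorem~99]{SP}. So $\cG_\alpha$ is the extension classified by $[\alpha]$. The overall sign convention is immaterial, since $\Triv(\lambda)\simeq\Triv(-\lambda)$.

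\section{Principal 2-group bundles on a smooth stack}\label{sec:bundles}

We first treat the universal case.

\begin{prop}\label{prop:nerve}
There is an equivalence $\B\cG_\alpha\simeq\Triv(\alpha)$ over $\B G$.
\end{prop}

\begin{proof}
We compare simplicial presheaves on Cartesian spaces $U$. For such $U$, the complex $I^\bullet(U)$ resolves $A(U)$. Let $\cN^m$ be the simplicial abelian group whose $n$-simplices are the normalized cochains on $\Delta^n$ with values in $I^\bullet(U)$ that have total degree $m$ and vanish on vertices. Let $\cZ\subset\cN^3$ consist of the cocycles. The cohomology of $\Delta^n$ relative to its vertices is concentrated in degree 1. Hence we have an exact sequence
\[
0\to K(A(U),1)\to\cN^1\xrightarrow{D}\cN^2\xrightarrow{D}\cZ\to0 .
\]
Each $\cN^m$ is contractible, because normalized $p$-cochains with values in an abelian group correspond under Dold--Kan to the identity map of that group, placed in degrees $p+1$ and $p$. So $\cZ$ is a model for $\B^3A(U)$, and $D\colon\cN^2\to\cZ$ is a Kan fibration with contractible total space. Everything is $G(U)$-equivariant. Passing to Borel constructions gives a fibration
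\[
\cN^2\sq G(U)\to\cZ\sq G(U)
\]
that models the zero section of $\B^3A\sq G\to\B G$.

Let $\rho=(\rho_{ij})$ be an $n$-simplex of the nerve of $G(U)$. Let $\rho^*\alpha$ be the cocycle on $\Delta^n$ whose value on the face $i_0<\dots<i_p$ is $\rho_{0i_0}\cdot\alpha_p(\rho_{i_0i_1},\dots,\rho_{i_{p-1}i_p})$. The section $\alpha$ is modeled by $\rho\mapsto(\rho,\rho^*\alpha)$. Its homotopy fiber product with the zero section therefore has as $n$-simplices the pairs
\begin{equation}\label{eq:pairs}
(\rho,\gamma),\qquad \gamma\in\cN^2_n,\qquad D\gamma=\rho^*\alpha .
\end{equation}

Write the values of $\gamma$ on edges and triangles as $\rho_{0i}b_{ij}$ and $\rho_{0i}t_{ijk}$. Then \eqref{eq:pairs} becomes
\begin{align*}
-d_Ib_{ij}&=\alpha_1(\rho_{ij}),\\
b_{ij}+\rho_{ij}b_{jk}-b_{ik}+d_It_{ijk}&=\alpha_2(\rho_{ij},\rho_{jk}),\\
\rho_{ij}t_{jkl}-t_{ikl}+t_{ijl}-t_{ijk}&=\alpha_3(\rho_{ij},\rho_{jk},\rho_{kl}).
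\end{align*}
The first line says that $x_{ij}=(\rho_{ij},b_{ij})$ is an object of $\cG_\alpha(U)$. The second says that $t_{ijk}$ is a morphism $x_{ij}\otimes x_{jk}\to x_{ik}$. The third says that the two resulting morphisms $x_{ij}\otimes(x_{jk}\otimes x_{kl})\to x_{il}$ agree. So \eqref{eq:pairs} is the nerve \cite{Duskin} of the one-object bicategory $\pt\sq\cG_\alpha(U)$, naturally in $U$. Stackification preserves fiber products, and the proposition follows.
\end{proof}

\begin{thm}\label{thm:lift}
Every extension \eqref{eq:ext} is equivalent to $\cG_\alpha$ for a unique class $[\alpha]$. For every smooth stack $X$ there is an equivalence, natural in $X$,
\[
\Bun_{\cG_\alpha}(X)\simeq\{(P,\sigma)\mid P\in\Bun_G(X),\ \sigma\text{ a trivialization of }\lambda_{P,\alpha}\}.
\]
In particular, $P$ lifts to $\cG_\alpha$ if and only if $[\lambda_{P,\alpha}]=0$ in $\rmH^3(X;A)$. Its lifts then form a torsor for the bicategory of $P$-twisted $A$-gerbes.
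\end{thm}

\begin{proof}
The map $\B\cG\to\B G$ has fiber $\B^2A$ and is banded by the $G$-module $A$. By \cite[\S7.2.2]{Lurie}, the assignment $\alpha\mapsto\Triv(\alpha)$ is a bijection from $\rmH^3(\B G;A)$ to equivalence classes of such stacks over $\B G$. With Proposition~\ref{prop:nerve}, this gives the first statement. Applying $\Map(X,-)$ to that proposition gives the second. Finally, paths from $0$ to $\lambda_{P,\alpha}$ form a torsor for loops at $0$, and these loops are the cocycles of degree 2.
\end{proof}

\begin{rmk}
Suppose that $X$ is a Lie groupoid and $P$ is given by a smooth functor $\rho\colon X\to\pt\sq G$. Then a lift of $P$ is a cochain $\gamma\in\bigoplus_{p+q=2}I^q(X_p)$ with $D\gamma=\rho^*\alpha$. This is the smooth counterpart of the cocycle description in \cite{BCMNP}.
\end{rmk}

\section{Connections on principal 2-group bundles}\label{sec:connections}

From now on $\cG=\cG_\alpha$.

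\subsection{Background: families and connections}
By a \emph{family} we mean a foliated manifold $W$. Locally it is a product $\R^s\times\R^n$, viewed as a family of $n$-manifolds parametrized by $\R^s$. Maps of families are smooth maps taking leaves into leaves, and covers are open covers. Forms, connections and the de Rham differential on a family are always taken along the leaves. Functions and bundles are smooth in all directions.

A manifold is a family whose leaves are its components. A smooth stack $X$ defines a stack on families by forgetting the foliation. Maps from $X$ to a stack on families are then the same as maps from $X$ to the restriction of that stack to manifolds. So all statements below apply to smooth stacks, with the usual meaning of forms and connections.

Put $\Omega^q_\fa=\Omega^q\otimes\fa$, and consider the complexes
\[
\cD(n)=\big[A\xrightarrow{\dlog}\Omega^1_\fa\to\dots\to\Omega^n_\fa\big],\qquad
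\Omega^{[1,2]}_\fa=\big[\Omega^1_\fa\to\Omega^2_\fa\big],
\]
with $A$ in degree 0 and $\Omega^q_\fa$ in degree $q$. They are $G$-equivariant when $G^\circ$ acts trivially on $A$. The stack $\B^2_\nabla A$ of gerbes with connection is associated with $\cD(2)[2]$. The forgetful map $\B^2_\nabla A\to\B^2A$ is a torsor for $\Omega^{[1,2]}_\fa[2]$.

Let a Lie group $K$ act on a manifold $M$ on the right. The \emph{differential quotient} \cite{FH,Redden} is
\[
M\sq_\nabla K=\big(M\times(\Omega^1\otimes\fk)\big)\sq K,\qquad (f,a)\cdot k=(fk,\ \mathrm{Ad}_{k^{-1}}a+k^{-1}dk).
\]
In particular, $\B_\nabla G=\pt\sq_\nabla G$.

\subsection{Cohomology of differential quotients}
The following two propositions are proved in Appendix~\ref{sec:app}.

\begin{prop}\label{prop:acyclic}
Let $E\to N$ be a vector bundle over a manifold, let $V$ be a finite-dimensional vector space, and put $Z=N\times(\Omega^1\otimes V)$. Then $\rmH^k(Z;\Omega^q\otimes E)=0$ for all $k>0$ and all $q$. Moreover,
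\[
\rmH^0(Z;\Omega^\bullet\otimes E)=\Omega^\bullet(N;E)\otimes\Lambda V^*\otimes SV^*,
\]
where the last two factors are generated by the tautological 1-form $a$ and by $da$.
\end{prop}

\begin{prop}\label{prop:rigid}
For every family $W$, the pullback map
\[
\rmH^k(W;\Omega^q)\to\rmH^k(W\times\B^2_\nabla A;\Omega^q)
\]
is bijective for $(k,q)=(0,1)$, $(0,2)$ and $(1,1)$.
\end{prop}

The stack $M\sq_\nabla K$ is the colimit of the nerve $Y_p=M\times(\Omega^1\otimes\fk)\times K^p$. Write a point of $Y_p$ as $(f,a,k_1,\dots,k_p)$, and set $h_i=k_1\cdots k_i$, with $h_0=1$. Define
\[
\theta_i=a+dh_i\,h_i^{-1},\qquad F=da+\tfrac12[a\wedge a],\qquad \nabla f=df-a^\sharp(f),
\]
where $\sharp$ denotes the infinitesimal action. Thus $\theta_i$ is the connection form at the $i$th vertex, moved to the $0$th vertex by the adjoint action.

Let $E\to M$ be an equivariant vector bundle, and put
\[
\cR^q=\bigoplus_{2i+j=q}S^i\fk^*\otimes\Omega^j(M;E).
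\]
The passage from $(df,a,dh_i\,h_i^{-1},da)$ to $(\nabla f,\theta_0,\dots,\theta_p,F)$ is an invertible change of generators. So Proposition~\ref{prop:acyclic} gives
\begin{equation}\label{eq:formsY}
\Omega^\bullet(Y_p;E)=C^p\big(K;\cR^\bullet\otimes\Lambda(\fk^*\otimes\R^{[p]})\big).
\end{equation}
Here $\R^{[p]}$ is the vector space with basis $\{0,\dots,p\}$, and the exterior algebra is generated by the components of the $\theta_i$. Let
\[
r\colon\Omega^q(Y_p;E)\to C^p(K;\cR^q)
\]
be the map that sets every $\theta_i$ to zero.

\begin{thm}\label{thm:derived}
The complex $\Omega^q(Y_\bullet;E)$ computes $\RG(M\sq_\nabla K;\Omega^q\otimes E)$, and $r$ is a quasi-isomorphism. Hence
\[
\rmH^k(M\sq_\nabla K;\Omega^q\otimes E)\cong\rmH^k(K;\cR^q).
\]
\end{thm}

\begin{proof}
The first statement follows from Proposition~\ref{prop:acyclic} by descent. A monotone map $\phi\colon[p]\to[p']$ acts on \eqref{eq:formsY} by replacing $\theta_i$ with $\theta_{\phi(i)}$ and transporting all generators by $h_{\phi(0)}$. So \eqref{eq:formsY} is the diagonal of the bicosimplicial vector space
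\[
(p,p')\mapsto C^p\big(K;\cR^\bullet\otimes\Lambda(\fk^*\otimes\R^{[p']})\big),
\]
and $r$ is the projection to the summand $\Lambda^0$.

The normalized complex of $\R^{[\bullet]}$ is $\R\xrightarrow{\cong}\R$. By the K\"unneth theorem, the complex of $(\R^{[\bullet]})^{\otimes j}$ is contractible for $j\ge1$. The representation $\Lambda^j(\fk^*\otimes\R^{[\bullet]})$ is a cosimplicial retract of $(\fk^*)^{\otimes j}\otimes(\R^{[\bullet]})^{\otimes j}$. Therefore the summands with $j\ge1$ are exact in the $p'$-direction. By the Eilenberg--Zilber theorem their diagonals are acyclic.
\end{proof}

\begin{rmk}
The complexes $C^\bullet(K;\cR^q)$ are the graded pieces of Getzler's model for equivariant cohomology \cite{Getzler}. The argument with exterior powers follows Bott's computation of $\rmH^\bullet(\B G;\Omega^q)$ \cite{Bott}.
\end{rmk}

Taking $M=\pt$, $K=G$ and $E=\fa$, we obtain
\begin{equation}\label{eq:BG}
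\RG(\B_\nabla G;\Omega^{2i+1}_\fa)=0,\qquad \RG(\B_\nabla G;\Omega^{2i}_\fa)\simeq C^\bullet(G;S^i\fg^*\otimes\fa).
\end{equation}

\subsection{The obstruction class}\label{sec:obstruction}
Assume that $G^\circ$ acts trivially on $A$, and let $Y_\bullet$ be the nerve presenting $\B_\nabla G$. A 1-form on $Y_p$ is a sum $\sum_i\eta_i\theta_i$ with $\eta_i\colon G^p\to\fg^*\otimes\fa$. Put $\epsilon(\sum_i\eta_i\theta_i)=\sum_i\eta_i$. The differences $\theta_i-\theta_0$ form a coframe on $G^p$, so we have an exact sequence of complexes
\[
0\to\Omega^1(G^\bullet;\fa)\to\Omega^1(Y_\bullet;\fa)\xrightarrow{\epsilon}C^\bullet(G;\fg^*\otimes\fa)\to0 .
\]
The middle term is acyclic by \eqref{eq:BG}. This recovers Bott's isomorphism
\[
\rmH^k(G;\fg^*\otimes\fa)\cong\rmH^{k+1}(\B G;\Omega^1_\fa).
\]

\begin{defn}\label{defn:c}
Represent the class of $\dlog\alpha$ in $\rmH^3(\B G;\Omega^1_\fa)$ by $\omega_1\in\Omega^1(G^3;\fa)$. Choose $\eta\in\Omega^1(Y_2;\fa)$ with $\delta\eta=\omega_1$, and put
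\[
c_\alpha=\epsilon(\eta)\in C^2(G;\fg^*\otimes\fa).
\]
\end{defn}

This is a cocycle, and its class corresponds to $[\dlog\alpha]$ under the isomorphism above. Since $d\theta_i\equiv F$ modulo the ideal generated by the $\theta_j$, we also have
\begin{equation}\label{eq:rd}
r(d\eta)=c_\alpha .
\end{equation}

\subsection{From theories of connections to trivializations of 2-gerbes}
Let
\[
\cE=\B\cG\times_{\B G}\B_\nabla G
\]
be the stack of $\cG$-bundles with a connection on the underlying $G$-bundle. A subscript $W$ will denote base change along a map $W\to\B_\nabla G$. A form $a\in\Omega^1(W;\fg)$ defines such a map. Its $G$-bundle is trivial, so in this case $\cE_W=W\times\B^2A$.

\begin{defn}\label{defn:theory}
A \emph{theory of connections} for $\cG$ is a stack $\cC$ on families, together with a map $\cC\to\cE$, that has the following property. For every family $W$ and every $a\in\Omega^1(W;\fg)$, each point of $W$ has a neighborhood $W'$ on which there exists an equivalence
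\[
\cC_{W'}\simeq W'\times\B^2_\nabla A\quad\text{over}\quad\cE_{W'}=W'\times\B^2A .
\]
These local equivalences are not part of the data. Theories and their equivalences over $\cE$ form an $\infty$-groupoid $\Conn(\cG)$. Given a theory, a \emph{$\cG$-bundle with connection} on $X$ is a map $X\to\cC$.
\end{defn}

\begin{lem}\label{lem:action}
If $\cG$ has a theory of connections, then $G^\circ$ acts trivially on $A$.
\end{lem}

\begin{proof}
Let $W$ be the manifold $G$, and let $g\colon W\to G$ be the identity. The gauge transformation $g$ identifies the base changes of $\cC$ along the forms $0$ and $g^{-1}dg$. This identification covers the automorphism of $W\times\B^2A$ given by the action of $g$. At any object of $\B^2_\nabla A$, the image of $\pi_2$ in $\pi_2(\B^2A)=A$ is the subsheaf $\ker(\dlog)$. By Definition~\ref{defn:theory}, the action of $g$ must preserve this subsheaf. So $g\mapsto gz$ is locally constant for every $z\in A$.
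\end{proof}

\begin{rmk}
Replacing $d$ by the covariant derivative of $a$ in the local model would not give more examples. The covariant version of $\cD(2)$ is a complex for all $a$ only if $G^\circ$ acts trivially on $A$.
\end{rmk}

Assume now that $G^\circ$ acts trivially. For a stack $Z\to\B_\nabla G$, let $\mathsf L_n(Z)$ be the space of lifts of $\alpha|_Z$ to a cocycle of degree 3 in $\cD(n)$. A point of $\mathsf L_3(\B_\nabla G)$ is a connection on $\lambda_{P,\alpha}$ depending naturally on $(P,\nabla)$. A lift $\ell\in\mathsf L_2(\B_\nabla G)$ gives a stack
\[
\Triv(\ell)\to\Triv(\alpha|_{\B_\nabla G})\simeq\cE,
\]
where the equivalence comes from Proposition~\ref{prop:nerve}.

\begin{prop}\label{prop:theories}
The assignment $\ell\mapsto\Triv(\ell)$ is an equivalence
\[
\mathsf L_2(\B_\nabla G)\simeq\Conn(\cG).
\]
\end{prop}

\begin{proof}
For a family $W\to\B_\nabla G$, let $\mathsf T(W)$ be the $\infty$-groupoid of stacks over $\cE_W$ that have the local form in Definition~\ref{defn:theory}. This condition does not depend on the local trivialization of the $G$-bundle, because $G$ acts on $\cD(2)$. Stacks satisfy descent \cite[\S6.1.3]{Lurie}, and the condition is local and stable under base change. So $\mathsf T$ is a stack on families over $\B_\nabla G$, and its space of global sections is $\Conn(\cG)$. The lifts $\mathsf L_2$ also form a stack. We can therefore work locally, and assume that the $G$-bundle on $W$ is trivialized. Then $\alpha|_W=0$.

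In this situation $\mathsf L_2(W)$ is the space of cocycles of degree 3 in $\Omega^{[1,2]}_\fa$. Sheaves of forms are fine, so this space is connected. Its loop space is the groupoid $\Omega^2_\fa(W)\sq\Omega^1_\fa(W)$. Since $\Triv(0)=W\times\B^2_\nabla A$, the construction does define a map $\mathsf L_2\to\mathsf T$. By the definition of $\mathsf T$, each of its objects is locally equivalent to $\Triv(0)$. It remains to compare automorphisms.

Put $Z=W\times\B^2_\nabla A$. It is a torsor over $W\times\B^2A$ for $\Omega^{[1,2]}_\fa[2]$. Subtracting the identity therefore identifies the space of endomorphisms of $Z$ over $W\times\B^2A$ with the space of cocycles of degree 2 in $\Omega^{[1,2]}_\fa$ on $Z$. The only possibly nonzero homotopy groups of this space fit into an exact sequence
\[
0\to\pi_1\to\rmH^0(Z;\Omega^1_\fa)\xrightarrow{d}\rmH^0(Z;\Omega^2_\fa)\to\pi_0\to\rmH^1(Z;\Omega^1_\fa).
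\]
By Proposition~\ref{prop:rigid}, pullback from $W$ identifies the space with $\Omega^2_\fa(W)\sq\Omega^1_\fa(W)$. A loop in $\mathsf L_2(W)$ acts on $\Triv(0)$ by translation, that is, by exactly this pullback. So $\mathsf L_2\to\mathsf T$ is an equivalence on loop spaces, and hence an equivalence of stacks.
\end{proof}

\begin{thm}\label{thm:class}
If $G^\circ$ acts nontrivially on $A$, then $\Conn(\cG)$ is empty. Otherwise the following are equivalent $\infty$-groupoids:
\begin{enumerate}
\item the space $\Conn(\cG)$ of theories of connections;
\item the space $\mathsf L_3(\B_\nabla G)$ of natural connections on $\lambda_{P,\alpha}$;
\item the groupoid whose objects are smooth maps $\kappa\colon G\to\fg^*\otimes\fa$ with $\delta\kappa=c_\alpha$, and whose morphisms $\kappa\to\kappa'$ are elements $\chi\in\fg^*\otimes\fa$ with $\delta\chi=\kappa'-\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
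The first statement is Lemma~\ref{lem:action}. The kernel of $\cD(3)\to\cD(2)$ is $\Omega^3_\fa[-3]$, which has no cohomology on $\B_\nabla G$ by \eqref{eq:BG}. So $\mathsf L_3(\B_\nabla G)\simeq\mathsf L_2(\B_\nabla G)$. Proposition~\ref{prop:theories} now identifies (1) with (2).

The complex $\cD(2)$ is the fiber of $\dlog\colon A\to\Omega^{[1,2]}_\fa[1]$. Hence $\mathsf L_2(\B_\nabla G)$ is the space of trivializations of $\dlog\alpha$, viewed as a cocycle of degree 4 in $\Omega^{[1,2]}_\fa$. This cocycle is pulled back from $\B G$, where it is represented by a pair
\[
(\omega_1,\omega_2)\in\Omega^1(G^3;\fa)\oplus\Omega^2(G^2;\fa)
\]
with $\omega_1$ as in Definition~\ref{defn:c}. Theorem~\ref{thm:derived} gives quasi-isomorphisms
\[
\mathrm{Tot}\,\Omega^{[1,2]}_\fa(Y_\bullet)\xleftarrow{\ \simeq\ }\Omega^2_\fa(Y_\bullet)[-2]\xrightarrow{\ r\ }C^\bullet(G;\fg^*\otimes\fa)[-2],
\]
and the left term computes $\RG(\B_\nabla G;\Omega^{[1,2]}_\fa)$. Subtracting the total differential of $\eta$ changes $(\omega_1,\omega_2)$ into $(0,\omega_2-d\eta)$. The form $\omega_2$ lies in the ideal generated by the $\theta_i-\theta_0$, so $r(\omega_2)=0$. By \eqref{eq:rd}, our cocycle corresponds to $-c_\alpha$. After a change of sign, its space of trivializations is the groupoid (3).
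\end{proof}

This proves the existence criterion and part (1) of Theorem~\ref{thmB}. For the other parts, let $\hat\lambda$ be a 2-gerbe with connection, that is, a cocycle of degree 3 in $\cD(3)$. A \emph{geometric trivialization} of $\hat\lambda$ is a trivialization of its image in $\cD(2)$. By the fiber sequence $\Omega^3_\fa[-3]\to\cD(3)\to\cD(2)$, this is the same as a global 3-form $H$ together with an isomorphism between $\hat\lambda$ and the trivial 2-gerbe with connection $H$. It is the cocycle form of a trivialization with compatible connection in \cite{Wal13}.

\begin{cor}\label{cor:geom}
Let $\cC$ be a theory of connections, and let $\hat\alpha\in\mathsf L_3(\B_\nabla G)$ correspond to it. For every stack $X$, a $\cG$-bundle with connection on $X$ is equivalent to a $G$-bundle with connection $(P,\nabla)$ and a geometric trivialization of $(P,\nabla)^*\hat\alpha$. There is a pairing $\langle-,-\rangle\in(S^2\fg^*\otimes\fa)^G$, depending only on $\cC$, such that $dH=\langle F_\nabla\wedge F_\nabla\rangle$.
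\end{cor}

\begin{proof}
We have $\cC\simeq\Triv(\ell)$, where $\ell$ is the image of $\hat\alpha$ in $\cD(2)$. Applying $\Map(X,-)$ gives the first statement. The curvature of $\hat\alpha$ lies in $\rmH^0(\B_\nabla G;\Omega^4_\fa)=(S^2\fg^*\otimes\fa)^G$, and this is the pairing. Isomorphic 2-gerbes with connection have equal curvature, so its pullback to $X$ is $dH$.
\end{proof}

\begin{ex}\label{ex:compact}
Suppose that $G$ is compact and $G^\circ$ acts trivially on $A$. Averaging shows that $\rmH^k(G;\fg^*\otimes\fa)=0$ for $k>0$. So every extension has exactly one theory of connections up to isomorphism. If $\fg$ is also semisimple, then $(\fg^*\otimes\fa)^G=0$ and $\Conn(\cG)$ is contractible.
\end{ex}

\begin{ex}\label{ex:nogo}
Let $G=\R^3$ act trivially on $A=\R/\Z$, and let
\[
\alpha(g_1,g_2,g_3)=\det(g_1,g_2,g_3)\bmod\Z .
\]
Then $\omega_1=d\det$. Put $\eta=\det(\theta_0+\theta_1+\theta_2,\,g_1,g_2)$. Using $\theta_i-\theta_{i-1}=dg_i$, we find
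\[
\delta\eta=\det(dg_1,g_2,g_3)+\det(g_1,dg_2,g_3)+\det(g_1,g_2,dg_3)=\omega_1 .
\]
So $c_\alpha(g_1,g_2)=3\det(-,g_1,g_2)$. This is nonzero and antisymmetric in $g_1,g_2$, whereas every coboundary $\kappa(g_2)-\kappa(g_1+g_2)+\kappa(g_1)$ is symmetric. Hence this central extension has no theory of connections. For $\alpha=0$, on the other hand, the theories are classified by $\rmH^1(\R^3;\fg^*)$, the space of bilinear forms on $\R^3$.
\end{ex}

\subsection{Flat and equivariant connections}
Fix a theory $\cC$. Let $\cG^\delta$ be the discrete 2-group underlying $\cG$.

\begin{prop}\label{prop:flat}
For a smooth stack $X$, the bicategory of $\cG$-bundles with connection satisfying $F_\nabla=0$ and $H=0$ is equivalent to $\Bun_{\cG^\delta}(X)$.
\end{prop}

\begin{proof}
Restrict $\cC$ to manifolds. Forms of positive degree vanish on a point, so $\cC(\pt)=\B\cG(\pt)$. The constant stack with this value is $\B\cG^\delta$. We obtain a map $\B\cG^\delta\to\cC$, and both curvatures vanish on it. It covers the usual equivalence between $\B G^\delta$ and the stack of flat $G$-connections. Since $\pt\to\B G^\delta$ is an effective epimorphism, it suffices to compare the fibers over this point. There the map is the inclusion of $\B^2A^\delta$ into gerbes with connection of zero curvature. This is an equivalence by the Poincar\'e lemma.
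\end{proof}

Let $\cP$ be a $\cG$-bundle on $M\sq K$ with underlying $G$-bundle $P$. Connections on $P$ over the stack $M\sq K$ are the basic connections, and these often fail to exist. Invariant connections correspond instead to connections over $M\sq_\nabla K$ \cite{Redden}. An invariant connection form $\Theta$ sends $(f,a)$ to $f^*\Theta-\Theta(a^\sharp)$. This formula makes sense in families, and its curvature is the equivariant curvature $F_K$.

Accordingly, an \emph{equivariant connection} on $\cP$ is a connection on its pullback to $M\sq_\nabla K$. Write $\Omega^q_K=(\cR^q)^K$ for the Cartan forms with values in $E=P\times_G\fa$. Under $r$, the de Rham differential of $M\sq_\nabla K$ becomes the Cartan differential $d_K$, by the usual comparison of the Weil and Cartan models.

\begin{prop}\label{prop:exist}
Suppose that $K$ acts properly on $M$. Then every invariant connection on $P$ extends to an equivariant connection on $\cP$, and the extensions form a torsor for the groupoid $\Omega^2_K\sq\Omega^1_K$. The same holds, with ordinary connections and forms, for $\cG$-bundles on a proper \'etale Lie groupoid.
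\end{prop}

\begin{proof}
Put $Z=M\sq_\nabla K$. The given data define a map $Z\to\cE$. By Proposition~\ref{prop:theories}, $\cC\to\cE$ is a torsor for $\Omega^{[1,2]}_\fa[2]$. So the obstruction to a lift lies in $\rmH^3(Z;\Omega^{[1,2]}_\fa)$, and the lifts form a torsor for the cocycles of degree 2.

The differentiable cohomology of a proper Lie groupoid with coefficients in a representation vanishes in positive degrees \cite[Proposition~1]{Crainic}. Hence $\rmH^k(K;\cR^q)=0$ for $k>0$. By Theorem~\ref{thm:derived}, $\RG(Z;\Omega^{[1,2]}_\fa)$ is the complex $\Omega^1_K\to\Omega^2_K$ in degrees 1 and 2. This proves both claims. On an \'etale groupoid, $\Omega^q_\fa$ is the sheaf of sections of a representation, so the same vanishing theorem applies directly.
\end{proof}

\section{String structures and string connections}\label{sec:string}

Take $G=\Spin_n$ with $n\ge3$, $A=U(1)=\R/\Z$ and $[\alpha]=\frac{p_1}{2}$. Let $V\colon X\to\B\mathrm{O}_n$ be a metrized vector bundle on a smooth stack. A \emph{string structure} on $V$ is a lift to $\B\String_n$.

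We follow the flat definitions of \cite[\S5]{BCMNP}. Put $\SW_V=X\times_{\B\mathrm{O}_n}\B\Spin_n$, and let the \emph{Chern--Simons 2-gerbe} $\CS_V$ be the pullback of $\alpha$ to $\SW_V$. A \emph{trivializing section} of $\CS_V$ is a section $s\colon X\to\SW_V$ together with a trivialization of $s^*\CS_V$.

\begin{thm}\label{thm:string}
\leavevmode
\begin{enumerate}
\item The bicategory of string structures on $V$ is equivalent to the bicategory of trivializing sections of $\CS_V$.
\item The space $\Conn(\String_n)$ is contractible. Given a metric connection $\nabla$ on $V$, a string structure with connection over $\nabla$ is equivalent to a section $s$ with a geometric trivialization of $s^*\CS_V$. Its 3-form satisfies $dH=\frac12p_1(F_\nabla)$.
\item Let $X=M\sq K$ for a proper action, and let $\nabla$ be an invariant metric connection on $V$. Every string structure on $V$ has an equivariant connection over $\nabla$. Isomorphism classes of such connections form an affine space over $\Omega^2_K/d_K\Omega^1_K$, and their 3-forms satisfy $d_KH=\frac12p_1(F_K)$.
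\end{enumerate}
\end{thm}

\begin{proof}
Sections of $\SW_V$ are lifts of $V$ to $\B\Spin_n$, so (1) follows from Theorem~\ref{thm:lift}.

The group $\Spin_n$ is compact and semisimple, so $\Conn(\String_n)$ is contractible by Example~\ref{ex:compact}. A metric connection lifts uniquely to any spin structure, and Corollary~\ref{cor:geom} applies. It remains to identify the pairing. On a manifold, the curvature of a 2-gerbe with connection represents the real image of its integral class. So $\langle F\wedge F\rangle$ represents $\frac{p_1}{2}$ for every spin bundle on every manifold. The universal Chern--Weil homomorphism of a compact group is injective, and therefore $\langle F\wedge F\rangle=\frac12p_1(F)$. This proves (2).

Part (3) follows from Proposition~\ref{prop:exist} and from Corollary~\ref{cor:geom} applied to $M\sq_\nabla K$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:lift} and part (1) together give both assertions of \cite[Conjecture~1.6]{BCMNP}. The connection on the Chern--Simons 2-gerbe in \cite{Wal13} is given by natural formulas in differential forms, and these also make sense along the leaves of a family. By uniqueness, our string connections on manifolds are Waldorf's. Thus his definition, including the equation $dH=\frac12p_1(F_\nabla)$, is forced by the local condition in Definition~\ref{defn:theory}.
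\end{rmk}

\appendix

\section{Proofs of Propositions~\ref{prop:acyclic} and~\ref{prop:rigid}}\label{sec:app}

Differential forms are functions on the space of maps from the odd line, and their degree is the weight under dilation; see for example \cite{HKST}. We replace the odd line by a cosimplicial vector space. The vanishing of higher cohomology then follows by comparing weights with cohomological degrees.

Let $\mathsf C$ be the category of families $\R^s\times\R^n$ with leaves $\{u\}\times\R^n$. These form a basis for the topology, so a stack on families is determined by its restriction to $\mathsf C$. For a presheaf of $\infty$-groupoids $Z$ on $\mathsf C$, put
\[
\RG(Z;\Omega^q)=\lim_{W\to Z}\Omega^q(W),
\]
the limit being taken in the derived category. Since $\Omega^q$ is fine on every family, this is also the cohomology of the associated stack. We use the same notation for presheaves on Cartesian spaces and the sheaf $\cO$ of smooth functions.

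We use the van Est theorem in the following form \cite[\S2]{Crainic}. Let $T\to N$ be a vector bundle, viewed as a Lie groupoid under fiberwise addition. Then the alternating multilinear cocycles give a quasi-isomorphism from $\bigoplus_q\Gamma(N;\Lambda^qT^*)[-q]$ to the complex of smooth functions on the nerve of $T$.

\subsection{A cosimplicial odd line}
Let $L_\bullet$ be the nerve of the additive group $\R$. It is a simplicial vector space with $L_k=\R^k$, and its only homotopy group is $\pi_1=\R$. Let $Q^k=L_k^*$ be the dual cosimplicial vector space, with coordinates $x_1,\dots,x_k$. The two outer cofaces insert a zero at either end. The inner cofaces repeat a coordinate, and the codegeneracies omit one. We identify $L_k$ with the linear functions on $Q^k$.

\begin{lem}\label{lem:bar}
For a Cartesian space $U$, the inclusion of the functions that are affine in $x$,
\[
C^\infty(U)\otimes(\R\oplus L_\bullet)\to C^\infty(U\times Q^\bullet),
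\]
is a weak equivalence of simplicial vector spaces. So is its left inverse, the first-order Taylor expansion at $x=0$.
\end{lem}

\begin{proof}
We suppress the variable in $U$. Let $J_k$ be the space of functions that vanish whenever some $x_i$ is zero. It is a complement to the span of the degenerate simplices. These spaces form a subcomplex, with differential
\[
\partial f(x_1,\dots,x_{k-1})=\sum_{i=1}^{k-1}(-1)^if(x_1,\dots,x_i,x_i,\dots,x_{k-1}).
\]
Thus $J_\bullet$ is the normalized complex. For $k\ge1$ and $f\in J_k$, write $f=x_1f'$ with $f'$ smooth, and define $hf\in J_{k+1}$ by
\[
hf(x_1,\dots,x_{k+1})=-x_1\big(f'(x_2,x_3,\dots,x_{k+1})-f'(0,x_3,\dots,x_{k+1})\big).
\]

Let $k\ge2$. For $i\ge3$, the $i$th term of $\partial hf$ cancels the $(i-1)$st term of $h\partial f$. The first two terms of $\partial hf$ add up to $f-x_1f'(x_2,x_2,x_3,\dots,x_k)$. The first term of $h\partial f$ is $x_1f'(x_2,x_2,x_3,\dots,x_k)$, because $f'$ vanishes when its second argument does. So $\partial h+h\partial=\mathrm{id}$ on $J_k$.

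For $k=1$ we have $\partial f=0$ and $\partial hf=f-x_1f'(0)$, and every boundary vanishes to second order at $0$. So the homology is $C^\infty(U)\cdot1$ in degree 0 and $C^\infty(U)\cdot x_1$ in degree 1. This is the normalized complex of the affine functions.
\end{proof}

Regard $U\times Q^k$ as a family with leaves $\{u\}\times Q^k$. For a presheaf $Z$ on $\mathsf C$, define a presheaf on Cartesian spaces by geometric realization:
\[
\Phi Z(U)=\big|Z(U\times Q^\bullet)\big| .
\]
The functor $\Phi$ preserves colimits. The dilation $x\mapsto2x$ of $Q^\bullet$ induces a natural automorphism $\psi$ of $\Phi$.

\begin{lem}\label{lem:weights}
There is an isomorphism, natural in $Z$,
\[
\rmH^m(\Phi Z;\cO)\cong\bigoplus_{k+q=m}\rmH^k(Z;\Omega^q),
\]
under which $\psi$ acts on the summand $\rmH^k(Z;\Omega^q)$ by $2^q$.
\end{lem}

\begin{proof}
First let $Z$ be represented by $W=\R^s\times\R^n$, and let $T\to W$ be the tangent bundle to the leaves. Send a map $f\colon U\times Q^k\to W$ to
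\[
\big(f;\ \partial_{x_1}f,\dots,\partial_{x_k}f\big)\big|_{x=0}.
\]
This defines a simplicial map from $W(U\times Q^\bullet)$ to the $U$-points of the nerve of $T$. It is natural in $W$ and $U$, and it intertwines $\psi$ with multiplication by 2 on $T$. Since
\[
W(U\times Q^\bullet)=C^\infty(U)^s\times C^\infty(U\times Q^\bullet)^n,
\]
it is a weak equivalence by Lemma~\ref{lem:bar}. The van Est theorem now gives an equivalence
\[
\prod_q\Omega^q(W)[-q]\xrightarrow{\ \simeq\ }\RG(\Phi W;\cO).
\]
It is natural in $W$, and it is equivariant when $\psi$ acts on $\Omega^q$ by $2^q$. A general $Z$ is the colimit of the representables mapping to it. Taking the corresponding limit of these equivalences proves the lemma.
\end{proof}

\subsection{The two computations}

\begin{proof}[Proof of Proposition~\ref{prop:acyclic}]
Suppose first that $N=\R^n$ and $E$ is the trivial line bundle. The constant 1-forms on $Q^k$ form another copy of $L_k$, so as simplicial vector spaces
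\[
Z(U\times Q^\bullet)=C^\infty(U\times Q^\bullet)\otimes(\R^n\oplus L_\bullet\otimes V).
\]
By Lemma~\ref{lem:bar} and the K\"unneth theorem, we may replace the first factor by $C^\infty(U)\otimes(\R\oplus L_\bullet)$. Hence $\Phi Z$ is presented by the diagonal of the bisimplicial Cartesian space
\[
X_{l,p}=N\times\Big(L_l\otimes\big(\R^n\oplus V\oplus(L_p\otimes V)\big)\Big).
\]
Here $\psi$ acts by 2 on each of $L_l$ and $L_p$. By the Eilenberg--Zilber theorem, the double complex $C^\infty(X_{l,p})$ computes $\rmH^\bullet(\Phi Z;\cO)$.

For fixed $p$, the space $X_{\bullet,p}$ is the nerve of a trivial vector bundle over $N$. By the van Est theorem, its cohomology in degree $l$ is
\[
\bigoplus_{i+j=l}C^\infty(N)\otimes\Lambda^i(\R^n\oplus V)^*\otimes\Lambda^j(L_p\otimes V)^* .
\]
On the summand $(i,j)$, the automorphism $\psi$ acts by $2^{i+2j}$. The cosimplicial vector space $\Lambda^j(L_\bullet\otimes V)^*$ is a retract of the $j$th tensor power of $(L_\bullet\otimes V)^*$. So its cohomology is concentrated in degree $p=j$. On the second page of the spectral sequence, the summand $(i,j)$ therefore contributes only in total degree $l+p=i+2j$. It follows that $\psi-2^m$ is nilpotent on $\rmH^m(\Phi Z;\cO)$. By Lemma~\ref{lem:weights}, $\rmH^k(Z;\Omega^q)=0$ for $k>0$.

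On the site of manifolds, the stated formula for $\rmH^0$ is the theorem of Freed and Hopkins \cite[Theorem~7.28]{FH}. The polynomial expressions in that formula also define natural forms on families. Conversely, a natural form on families is determined by its values on manifolds. Indeed, every leafwise 1-form on a family $W$ extends to an ordinary 1-form, and the identity is a map of families from $W$ to its underlying manifold. So the formula for $\rmH^0$ holds in families.

For general $N$ and $E$, choose an open cover of $N$ whose nonempty finite intersections are Cartesian. By descent and the case just proved, $\RG(Z;\Omega^q\otimes E)$ is the \v Cech complex of this cover with coefficients in the degree $q$ part of the vector bundle $\Lambda T^*N\otimes E\otimes\Lambda V^*\otimes SV^*$. A partition of unity shows that it is exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
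Let $Z$ be the product of $W$ with the presheaf on $\mathsf C$ obtained from $\cD(2)[2]$ by the Dold--Kan correspondence. Its associated stack is $W\times\B^2_\nabla A$. Let $A^\flat=\ker(\dlog)$ be the sheaf of leafwise constant functions, and put $Z'=W\times K(A^\flat,2)$. The inclusion $A^\flat\to\cD(2)$ gives a map $Z'\to Z$ over $W$.

For $l\le2$, every leafwise 2-form on $U\times Q^l$ is closed. The Poincar\'e lemma with parameters then shows that $Z'(U\times Q^l)\to Z(U\times Q^l)$ is an equivalence. Now
\[
\RG(\Phi Z;\cO)=\mathrm{Tot}_l\,\RG\big(Z(-\times Q^l);\cO\big),
\]
and likewise for $Z'$. Each term of the totalization has cohomology only in nonnegative degrees. So the fiber of $\RG(\Phi Z;\cO)\to\RG(\Phi Z';\cO)$ has cohomology only in degrees at least 3. By Lemma~\ref{lem:weights}, the second map in
\[
\rmH^k(W;\Omega^q)\to\rmH^k(Z;\Omega^q)\to\rmH^k(Z';\Omega^q)
\]
is injective for $k+q\le2$. The composite is bijective for $k\le1$, because $Z'\to W$ has simply connected fibers. Hence the first map is bijective in the three stated cases.
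\end{proof}

\end{document}
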